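\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Discrepancies of $p$-cyclic quotients]
{Discrepancies of $p$-cyclic quotients via an Artin--Schreier
change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
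We give a short proof of Yasuda's formula for the minimal discrepancy
of a linear $\ZZ/p$-quotient in characteristic $p$, and hence of his
criteria for the quotient to be terminal, canonical or log canonical.
We rewrite the invariant volume form using an Artin--Schreier generator,
and read off both the lower and the upper bound from the resulting
identity. The proof uses neither motivic integration nor a partial
resolution of the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a
$d$-dimensional linear representation $V$ of $G=\ZZ/p$ over $k$. Yasuda
\cite{Yas19} computed the minimal discrepancy of the variety $X:=V/G$
along its singular locus. The purpose of this note is to give an
elementary proof of his result.

We first fix notation. Write $V=\bigoplus_{\lambda=1}^{l}V_{d_\lambda}$,
where $V_n$ ($1\le n\le p$) is the representation given by a single
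Jordan block of size $n$. For $1\le s\le p-1$, put
\[
D_V:=\sum_{\lambda=1}^{l}\sum_{i=1}^{d_\lambda-1}i,
\qquad
\sht_V(s):=\sum_{\lambda=1}^{l}\sum_{i=1}^{d_\lambda-1}
\left\lfloor\frac{is}{p}\right\rfloor .
\]
If $D_V\le1$, then $X$ is an affine space, so we assume $D_V\ge2$.
The fixed locus $V^G$ then has codimension $d-l\ge2$, and $G$ acts
freely on its complement. By purity of the branch locus, $X_{\sing}$ is
the image of $V^G$. The standard volume form of $V$ is $G$-invariant,
because $G$ acts unipotently. As $V\to X$ is \'etale in codimension one,
this form descends to a generator $\omega$ of the canonical sheaf of $X$.

Let $E$ be a prime divisor on a normal variety $Y$ with a proper
birational morphism to $X$. Its \emph{discrepancy} $a(E)$ is the order of
$\omega$ along $E$. We set
\[
\delta(X):=\inf\{a(E)\mid\text{the image of $E$ in $X$ lies in }
X_{\sing}\}.
\]
In \cite{Yas19} the infimum is taken only over so-called admissible
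models $Y$. This gives the same number, since every model is dominated by
an admissible one. The conditions $\delta(X)>0$, $\delta(X)\ge0$ and
$\delta(X)\ge-1$ say that $X$ is \emph{terminal}, \emph{canonical} and
\emph{log canonical}, respectively. We prove the following statements,
which are Theorems 1.2 and 1.3 and Corollary 1.4 of \cite{Yas19}.

\begin{thm}[Yasuda]\label{thm:formula}
Let $D_V\ge2$. We have $\delta(X)=-\infty$ exactly when $D_V<p-1$.
For $D_V\ge p-1$,
\begin{align}
\delta(X)&=d-1-l-\max_{1\le s\le p-1}\{s-\sht_V(s)\}\label{eq:first}\\
&=D_V-1-\max_{1\le s\le p-1}\{\sht_V(p-s)+s\}.\label{eq:second}
\end{align}
\end{thm}

\begin{thm}[Yasuda]\label{thm:bounds}
Let $D_V\ge2$. Then $\delta(X)\le D_V-p$. If moreover $D_V\ge p$, then
$\delta(X)\ge 2D_V/p-2$.
\end{thm}

These theorems immediately imply:

\begin{cor}[Yasuda]\label{cor:criteria}
Let $D_V\ge2$. The variety $X$ is terminal exactly when $D_V>p$,
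canonical exactly when $D_V\ge p$, and log canonical exactly when
$D_V\ge p-1$.
\end{cor}

The original proof rests on motivic integration over twisted arcs and the
change of variables formula of \cite{Yas14}. It passes from arcs to
divisors by a theorem of Reguera \cite{Reg09}. More recent work uses
weighted blowups. Posva and Yasuda \cite{PY26} proved the analogue of
Corollary \ref{cor:criteria} for linear $\alpha_p$-quotients by
constructing a resolution by a tame stack. For $\ZZ/p$, Fan and Li
\cite{FL26} studied the quotient of a weighted blowup of $V$ in order to
classify projective crepant resolutions. They showed that its exceptional
divisor has discrepancy $D_V-p$, and they analyzed its singularities using
root charts and a theorem of Kir\'aly and L\"utkebohmert \cite{KL13}.
For discrepancies of general $\ZZ/p$-quotients, see also
\cite[Appendix A]{BP26}.

We work only with function fields. We view $V$ as a space of polynomials
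in $T$, on which a generator $\sigma$ of $G$ acts by $T\mapsto T+1$. If
$\sigma(\theta)=\theta+1$, then the coefficients of these polynomials with
respect to the powers of $T+\theta$ are invariant, and $\omega$ has a
simple expression in terms of them (Lemma \ref{lem:identity}). Taking for
$\theta$ a well-chosen element of $k(V)$ bounds the discrepancy of a given
divisor from below. Taking for $\theta$ an indeterminate produces divisors
which give the matching upper bound.

Several ingredients are borrowed. Expansion in powers of an
Artin--Schreier generator is how equivariant arcs are described in
\cite[Sections 2 and 3]{Yas14}, and our weights $\lceil ij/p\rceil$ are
implicit there. The optimal choice of the generator is classical in
ramification theory (see \cite{XZ15}), and measuring forms against
logarithmic differentials is also standard (see \cite{Tem16}). The
arithmetic leading from \eqref{eq:first} to \eqref{eq:second} and to the
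lower bound in Theorem \ref{thm:bounds} follows \cite{Yas19}. Our
contribution is the twofold use of Lemma \ref{lem:identity}, which
replaces the motivic part of the argument. No result of the papers cited
above is assumed.

Section \ref{sec:valuations} recalls how to estimate discrepancies with
logarithmic forms. Section \ref{sec:proof} contains the proofs of the
theorems.

\section{Valuations and logarithmic forms}\label{sec:valuations}

The facts in this section are standard and do not involve the group
action. Let $K:=k(X)$. All valuations are trivial on $k$, and $\cO_v$ and
$\kappa_v$ denote the ring and the residue field of a valuation $v$. We
say that a valuation of $K$ \emph{lies over} $X_{\sing}$ if it is
nonnegative on $k[X]$ and positive on the ideal of $X_{\sing}$. A
valuation is \emph{divisorial} if it equals $\ord_E$ for a prime divisor
$E\subset Y$ as above, and we then put $A(\ord_E):=a(E)+1$. Thus
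$\delta(X)+1$ is the infimum of $A(v)$ over the divisorial valuations $v$
lying over $X_{\sing}$.

Recall that
\begin{equation}\label{eq:dichotomy}
\delta(X)<-1\quad\Longrightarrow\quad\delta(X)=-\infty
\end{equation}
(cf.\ \cite[Cor.~2.31]{KM98}). Indeed, suppose that $E$ maps into
$X_{\sing}$ and $A(\ord_E)<0$. Near a general point of $E$, blow up a
smooth divisor of $E$, and then repeatedly blow up the intersection of the
strict transform of $E$ with the latest exceptional divisor. The $n$-th
exceptional divisor maps into $X_{\sing}$ and has $A=nA(\ord_E)+1$.

The \emph{monomial valuation} of $k(z_0,\dots,z_d)$ with given integer
weights for the variables assigns to a nonzero polynomial the least weight
of its monomials. We write $\dlog g:=\dd g/g$.

\begin{prop}\label{prop:tools}
\leavevmode
\begin{enumerate}
\item Let $v$ be a divisorial valuation of $K$ and let $N\in\ZZ$. If
$\omega$ is a sum of forms $g_0\,\dd g_1\wedge\dots\wedge\dd g_d$ with
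$g_i\in K$ and $\sum_{i=0}^d v(g_i)\ge N$, then $A(v)\ge N$.
\item Suppose that $K$ is a $k$-subfield of a rational function field
$F=k(z_0,\dots,z_d)$. Let $u$ be a monomial valuation of $F$ whose
restriction to $K$ lies over $X_{\sing}$. Write the pullback of $\omega$ as
\[
\sum_{a=0}^{d}h_a\bigwedge_{b\ne a}\dlog z_b,\qquad h_a\in F.
\]
Then $\delta(X)+1\le u(h_a)$ for every $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v=\ord_E$. Both $Y$ and $E$ are smooth at the generic point of $E$.
So we can choose a uniformizer $t_1$ and units $t_2,\dots,t_d$ of $\cO_v$
whose differentials form a basis of $\Omega_{\cO_v/k}$. Then
\begin{equation}\label{eq:A}
\omega=h\,\dlog t_1\wedge\dots\wedge\dlog t_d
\quad\text{with}\quad v(h)=A(v).
\end{equation}

(1) Every $g\in K^\times$ is a unit times a power of $t_1$, so $\dlog g$
is an $\cO_v$-linear combination of the $\dlog t_i$. Hence a nonzero form
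$g_0\,\dd g_1\wedge\dots\wedge\dd g_d$ is an $\cO_v$-multiple of
$g_0g_1\cdots g_d\,\dlog t_1\wedge\dots\wedge\dlog t_d$. Now compare with
\eqref{eq:A}.

(2) We first check that $u|_K=ev$ for a divisorial valuation $v$ and an
integer $e\ge1$. There are $d$ multiplicatively independent Laurent
monomials of weight zero, and their residues in $\kappa_u$ are
algebraically independent. Since $F/K$ has transcendence degree one, the
corresponding extension of residue fields has transcendence degree at most
one. Hence there are $u$-units $g_1,\dots,g_{d-1}\in K$ with algebraically
independent residues. Let $Y$ be the normalized graph of
$(g_i)\colon X\dashrightarrow(\PP^1)^{d-1}$. The center $E$ of $u|_K$ on
$Y$ dominates $(\PP^1)^{d-1}$ and maps into $X_{\sing}$. It is therefore a
prime divisor, and $u|_K$ is a positive multiple of $v:=\ord_E$.

The operator $z_b\,\partial/\partial z_b$ multiplies each monomial by a
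constant, so it does not decrease $u$ on polynomials. Thus $\dlog g$ is an
$\cO_u$-linear combination of the $\dlog z_b$ for every nonzero polynomial
$g$, and hence for every $g\in F^\times$. Applying this to the $t_i$ in
\eqref{eq:A}, we get $u(h_a)\ge u(h)=eA(v)$. If $A(v)\ge0$, then
$\delta(X)+1\le A(v)\le u(h_a)$. If $A(v)<0$, then $\delta(X)=-\infty$ by
\eqref{eq:dichotomy}.
\end{proof}

\section{Proof of Theorems \ref{thm:formula} and \ref{thm:bounds}}
\label{sec:proof}

We realize $V_n$ as the space of polynomials in $T$ of degree less than
$n$, with the action $T\mapsto T+1$. This is a single Jordan block, because
for $n\le p$ the difference operator lowers every positive degree by
exactly one. So $V$ has coordinates $x_{\lambda,i}$ indexed by
\[
I:=\{(\lambda,i)\mid1\le\lambda\le l,\ 0\le i<d_\lambda\},
\]
and a generator $\sigma$ of $G$ acts on $L:=k(V)$ as follows: applied to
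the coefficients of
\[
P_\lambda(T):=\sum_{i}x_{\lambda,i}T^i,
\]
it gives $P_\lambda(T+1)$. We have $K=L^G$, and we may take
$\omega=\bigwedge_I\dd x_{\lambda,i}$.

Let $I^+\subset I$ be the set of pairs with $i\ge1$. The preimage of
$X_{\sing}$ under the finite map $V\to X$ is $V^G$, which is cut out by the
coordinates indexed by $I^+$. Therefore a valuation $w$ of $L$ restricts to
a valuation lying over $X_{\sing}$ if and only if
\begin{equation}\label{eq:center}
w(x_{\lambda,0})\ge0\ \text{ for all }\lambda,
\qquad
w(x_{\lambda,i})>0\ \text{ for all }(\lambda,i)\in I^+.
\end{equation}

\begin{lem}\label{lem:identity}
Let $L'\supset L$ be a field to which the $G$-action extends, and let
$\theta\in L'$ satisfy $\sigma(\theta)=\theta+1$. Define $f$ and
$c_{\lambda,i}$, $(\lambda,i)\in I$, by
\begin{equation}\label{eq:c}
f:=\theta-\theta^p,\qquad
P_\lambda(T)=\sum_i c_{\lambda,i}(T+\theta)^i.
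\end{equation}
Then $f$ and the $c_{\lambda,i}$ are $G$-invariant, and
\begin{equation}\label{eq:identity}
\omega=\bigwedge_{I}\dd c_{\lambda,i}
+\sum_{(\lambda,i)\in I^+}\pm\, i\,c_{\lambda,i}\,\dd f\wedge
\bigwedge_{(\mu,q)\ne(\lambda,i-1)}\dd c_{\mu,q}.
\end{equation}
\end{lem}

\begin{proof}
Clearly $f$ is invariant. Applying $\sigma$ to \eqref{eq:c} gives
$P_\lambda(T+1)=\sum_i\sigma(c_{\lambda,i})(T+1+\theta)^i$, so
$\sigma(c_{\lambda,i})=c_{\lambda,i}$. Now differentiate \eqref{eq:c},
keeping $T$ constant and using $\dd\theta=\dd f$. With
$c_{\lambda,d_\lambda}:=0$, we get
\[
\sum_i\dd x_{\lambda,i}\,T^i
=\sum_i\bigl(\dd c_{\lambda,i}+(i+1)c_{\lambda,i+1}\,\dd f\bigr)
(T+\theta)^i.
\]
The bases $(T^i)$ and $((T+\theta)^i)$ differ by a unitriangular matrix.
Hence
\[
\omega=\bigwedge_I\bigl(\dd c_{\lambda,i}+(i+1)c_{\lambda,i+1}\,\dd f\bigr).
\]
Since $\dd f\wedge\dd f=0$, this expands to \eqref{eq:identity}.
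\end{proof}

Given an integer $j\ge1$, we give $f$ and $\dd f$ the weight $-j$, and we
give $c_{\lambda,i}$ and $\dd c_{\lambda,i}$ the weight
$m_i:=\lceil ij/p\rceil$. Put
\[
S(j):=\sum_{(\lambda,i)\in I}\left\lceil\frac{ij}{p}\right\rceil,
\qquad
\psi(j):=S(j)-j+\left\lfloor\frac jp\right\rfloor .
\]
The first term of \eqref{eq:identity} has weight $S(j)$, and the term
indexed by $(\lambda,i)\in I^+$ has weight
\begin{equation}\label{eq:weight}
S(j)-j+m_i-m_{i-1}.
\end{equation}
Since $m_i-m_{i-1}\ge\lfloor j/p\rfloor$, every term has weight at least
$\psi(j)$.

\begin{prop}\label{prop:lower}
For every divisorial valuation $v$ lying over $X_{\sing}$, there is an
integer $j\ge1$ with $A(v)\ge\psi(j)$.
\end{prop}

\begin{proof}
Extend $v$ to a $\QQ$-valued valuation $w$ of $L$; it satisfies
\eqref{eq:center}. By Artin--Schreier theory, the set
$\Theta:=\{\theta\in L\mid\sigma(\theta)=\theta+1\}$ is nonempty. For
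$\theta\in\Theta$, the elements $f$ and $c_{\lambda,i}$ lie in $K$. By
\eqref{eq:identity} and Proposition \ref{prop:tools}(1), it suffices to
find $\theta\in\Theta$ and $j\ge1$ such that
\begin{equation}\label{eq:goal}
v(f)\ge-j,\qquad
v(c_{\lambda,i})\ge\lceil ij/p\rceil\quad\text{for all }(\lambda,i)\in I.
\end{equation}

Suppose first that $w(\theta)\ge0$ for some $\theta\in\Theta$. Then
$v(f)\ge0$. Also $c_{\lambda,i}$, being the coefficient of $T^i$ in
$P_\lambda(T-\theta)$, is a $k[\theta]$-linear combination of the
$x_{\lambda,q}$ with $q\ge i$. So \eqref{eq:center} gives
$v(c_{\lambda,0})\ge0$ and $v(c_{\lambda,i})\ge1$ for $i\ge1$. Thus
\eqref{eq:goal} holds with $j=1$.

Otherwise $p\,w(\theta)=v(f)$ is a negative integer for every
$\theta\in\Theta$. Choose $\theta$ with $w(\theta)$ maximal and put
$j:=-v(f)$, so that $w(\theta)=-j/p$. We claim that
\begin{equation}\label{eq:orthogonal}
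w\Bigl(\sum_{i=0}^{p-1}a_i\theta^i\Bigr)
=\min_i\Bigl\{v(a_i)-\frac{ij}{p}\Bigr\}
\qquad\text{for all }a_0,\dots,a_{p-1}\in K.
\end{equation}
If $p\nmid j$, this holds because the values of the nonzero summands are
distinct modulo $\ZZ$. If $p\mid j$, take $b\in K$ with $v(b)=-j/p$, and
let $y\in\kappa_w$ be the residue of the unit $\theta/b$. We have
$(\theta/b)^p=\theta/b^p-f/b^p$ and $w(\theta/b^p)>0$, so
$y^p\in\kappa_v$. If $y$ were the residue of some $a\in\cO_v$, then
$\theta-ab\in\Theta$ would have larger value than $\theta$. Hence
$y\notin\kappa_v$, and $1,y,\dots,y^{p-1}$ are linearly independent over
$\kappa_v$. This proves \eqref{eq:orthogonal} in this case too.

Setting $T=0$ in \eqref{eq:c} gives
$x_{\lambda,0}=\sum_ic_{\lambda,i}\theta^i$. As $w(x_{\lambda,0})\ge0$,
\eqref{eq:orthogonal} yields $v(c_{\lambda,i})\ge ij/p$. Since $v$ is
integer-valued, \eqref{eq:goal} follows.
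\end{proof}

\begin{prop}\label{prop:upper}
We have $\delta(X)\le D_V-p$, and $\delta(X)+1\le\psi(s)$ for
$1\le s\le p-1$.
\end{prop}

\begin{proof}
This time let $\theta$ be an indeterminate, and extend $\sigma$ to
$L':=L(\theta)$ by $\sigma(\theta)=\theta+1$. Let $F\subset(L')^G$ be the
field generated over $k$ by $f$ and the $c_{\lambda,i}$. By \eqref{eq:c},
we have $L'=F(\theta)$ and $[L':F]\le p$. It follows that
$F=(L')^G\supset K$, and that the $d+1$ generators of $F$ are algebraically
independent.

Fix $j\ge1$. Let $u$ be the monomial valuation of $F$ with $u(f)=-j$ and
$u(c_{\lambda,i})=m_i$, and extend it to a valuation $w$ of $L'$. From
$f=\theta-\theta^p$ we get $w(\theta)=-j/p$. Therefore
\[
w(x_{\lambda,i})
=w\Bigl(\sum_{q\ge i}\binom qi c_{\lambda,q}\theta^{q-i}\Bigr)
\ge\frac{ij}{p},
\]
and $u|_K$ lies over $X_{\sing}$ by \eqref{eq:center}. Different terms of
\eqref{eq:identity} omit the differentials of different variables of $F$,
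and the constants $i$ appearing there are nonzero in $k$. So Proposition
\ref{prop:tools}(2) shows that $\delta(X)+1$ is at most the weight
\eqref{eq:weight} of each term:
\begin{equation}\label{eq:upper}
\delta(X)+1\le S(j)-j+m_i-m_{i-1}\qquad\text{for all }(\lambda,i)\in I^+.
\end{equation}

For $j=p$ we have $m_i=i$ and $S(p)=D_V$, so \eqref{eq:upper} reads
$\delta(X)\le D_V-p$. For $j=s\le p-1$, each difference $m_i-m_{i-1}$ is
$0$ or $1$. If it is $0$ for some $(\lambda,i)\in I^+$, then
\eqref{eq:upper} gives $\delta(X)+1\le\psi(s)$. If not, then $m_i=i$ for
all $(\lambda,i)\in I$, and
$\psi(s)=D_V-s\ge D_V-p+1\ge\delta(X)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
If $D_V<p-1$, then $\delta(X)=-\infty$ by Proposition \ref{prop:upper} and
\eqref{eq:dichotomy}. Suppose that $D_V\ge p-1$. From the definition of
$\psi$,
\[
\psi(j+p)=\psi(j)+(D_V-p+1)\ge\psi(j),\qquad
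\psi(p)=D_V-p+1=\psi(p-1).
\]
So the least value of $\psi$ on the positive integers is attained in
$\{1,\dots,p-1\}$. Propositions \ref{prop:lower} and \ref{prop:upper} now
give
\begin{equation}\label{eq:main}
\delta(X)+1=\min_{1\le s\le p-1}\psi(s).
\end{equation}
In particular $\delta(X)$ is finite. For $1\le i,s\le p-1$, we have
\[
\left\lceil\frac{is}p\right\rceil
=1+\left\lfloor\frac{is}p\right\rfloor
=i-\left\lfloor\frac{i(p-s)}p\right\rfloor .
\]
Summing over $I^+$, which has $d-l$ elements, we obtain
\[
\psi(s)=d-l+\sht_V(s)-s=D_V-\sht_V(p-s)-s.
\]
Thus \eqref{eq:main} is both \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The upper bound is part of Proposition \ref{prop:upper}. Let $D_V\ge p$ and
$1\le s\le p-1$. For fixed $\lambda$, the numbers $p\lceil is/p\rceil-is$
with $1\le i<d_\lambda$ are distinct positive integers, so their sum is at
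least $1+\dots+(d_\lambda-1)$. Summing over $\lambda$ gives
$pS(s)\ge(s+1)D_V$. Hence
\[
\psi(s)-1\ge(s+1)\Bigl(\frac{D_V}p-1\Bigr)\ge\frac{2D_V}p-2,
\]
and we conclude by \eqref{eq:main}.
\end{proof}

\begin{rem}
For $p\nmid j$, the number $d-\psi(j)$ equals the dimension of the motivic
integral over the arcs of ramification jump $j$ in
\cite[Prop.~3.1]{Yas19}. The multiples of $p$ in Proposition
\ref{prop:lower} come from inseparable residue field extensions, which do
not occur over $k((t))$. For $j=p$, the weights $m_i=i$ are those of the
weighted blowup used in \cite{FL26}.
\end{rem}

\end{document}
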